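\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\title[Generic vanishing for local Shimura varieties]
{A short proof of generic vanishing for local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\fm{\mathfrak m}
\newcommand\bF{\mathbf F}
\newcommand\bQ{\mathbf Q}
\newcommand\bZ{\mathbf Z}
\newcommand\bL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\BC{\mathcal{BC}}
\newcommand\Fl{\mathscr F\ell}
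\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Igs}{Igs}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{abstract}
Koshikawa proved that the generic unramified part of the cohomology of a local Shimura variety for a product of general linear groups is zero unless $J_b$ is quasi-split. We give a direct proof, which reduces the theorem to the cohomology of an open disc and of a punctured open disc. No form of the local Langlands correspondence is used. We also deduce the vanishing theorems for unitary Shimura varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local vanishing}
Fix primes $\ell\neq p$ and a $p$-adic field $F$ with uniformizer $\varpi$ and residue field of order $q$. Let $C$ be a completed algebraic closure of $F$. Let $(G,b,\mu)$ be a local Shimura datum over $F$, so that $\mu$ is minuscule, and suppose that $G$ is a finite product of groups $\GL_n$. We write $\cM_K$ for the local Shimura variety over $C$ of level $K=G(\cO_F)$. The Hecke algebra $H_K=\bZ_\ell[K\backslash G(F)/K]$ acts on its cohomology.

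Let $\fm$ be the kernel of a character $H_K\to\overline\bF_\ell$. It is called \emph{generic} if, for each factor $\GL_n$, its Satake parameters $\alpha_1,\dots,\alpha_n$ satisfy $\alpha_j\neq q\alpha_i$ whenever $i\neq j$.

\begin{thm}[{\cite[Theorem 1.1]{Kos}}]\label{local}
Suppose that $J_b$ is not quasi-split. Then $H^i_c(\cM_K,\bZ_\ell)_\fm=0$ for every generic $\fm$ and every $i$.
\end{thm}

The proof in \cite{Kos} uses the excursion operators of Fargues--Scholze \cite{FS}, their compatibility with parabolic induction, their comparison with the local Langlands and Jacquet--Langlands correspondences \cite{HKW}, and the M\'inguez--S\'echerre lifting of mod $\ell$ supercuspidal representations. The recent quantitative version \cite[Section 2]{AHTW} also rests on \cite{FS} and \cite{HKW}. Yang--Zhu \cite{YZ} prove generic vanishing theorems without that comparison, using the unipotent categorical local Langlands correspondence instead.

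We attach no $L$-parameters to representations of $J_b(F)$, and work with a single Hecke operator. For $\GL_n$, identify $H_K$ with $\bZ_\ell[x_1^{\pm1},\dots,x_n^{\pm1}]^{S_n}$ and put
\[
\Delta=\prod_{i\neq j}(qx_i-x_j).
\]
In general, let $\Delta$ be the product of these elements over the factors of $G$. Then $\fm$ is generic if and only if $\Delta\notin\fm$.

\begin{prop}\label{key}
If $J_b$ is not quasi-split, then $H^i_c(\cM_K,\bF_\ell)[\Delta^{-1}]=0$ for all $i$.
\end{prop}

Here is the argument for $\GL_n$. Inverting $\Delta$ allows us to replace level $K$ by a principal series. The cohomology is then built from that of the spaces of full flags, with graded pieces of degree $0$ or $1$, in a bundle $\cE$ on the Fargues--Fontaine curve. We sort these degrees by exchanging adjacent pairs $(0,1)$. The rank two subquotient at such a pair is $\cO(1/2)$ or $\cO\oplus\cO(1)$. The first case gives a punctured disc and contributes nothing. The second gives a disc and performs the exchange. Once the degrees are decreasing, the space of flags is empty, because $\cE$ is not a sum of line bundles.

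This uses only the Iwahori--Hecke algebra, the basic theory of vector bundles on the curve, and the formalism of $Rf_!$. To pass from $\bF_\ell$ to $\bZ_\ell$ we apply Nakayama's lemma, and for this we quote a general finiteness theorem of \cite{FS} (Theorem \ref{finite}).

The closest earlier work in method is that of Hamann \cite{Ham} on geometric Eisenstein series. Our stratification is the minuscule case of his filtration of a Hecke operator applied to an Eisenstein series. That filtration, and the idea of proving a functional equation one simple reflection at a time, go back to Braverman--Gaitsgory \cite{BG}. Hamann first obtains the vanishing of stalks from compatibility with local Langlands, and deduces a functional equation for generic regular parameters. We argue in the opposite order, and need no regularity. Computations related to those of Section \ref{discs} appear in \cite{HI} and \cite{Mil}.

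\subsection{Application to unitary Shimura varieties}
Let $(\mathbf G,X)$ be a Shimura datum of Hodge type such that $G=\mathbf G_{\bQ_p}$ is a product of general linear groups over $\bQ_p$. Let $S_K$ be the Shimura variety, over $\overline\bQ$, of neat level $K=K_pK^p$ with $K_p$ hyperspecial. Put $d=\dim S_K$.

\begin{thm}\label{global}
Let $\fm_p\subset H_{K_p}$ be generic. Then $H^i_c(S_K,\overline\bF_\ell)_{\fm_p}=0$ for $i>d$, and $H^i(S_K,\overline\bF_\ell)_{\fm_p}=0$ for $i<d$.
\end{thm}

This covers Conjecture 1.2 of \cite{Kos}, and so Theorems 1.3 and 1.4 there, which strengthen the theorems of Caraiani--Scholze \cite{CS17,CS24}. See \cite{HL,YZ} for results on other groups. As in \cite{Kos}, local vanishing removes the non-ordinary locus; we do this with the Igusa stack. Artin vanishing on the ordinary locus then replaces semiperversity. Affineness is used in a similar way in \cite{Boy,HL,AHTW}.

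\section{Unramified principal series of general linear groups}\label{hecke}
The material of this section is classical. Here $G=\GL_n(F)$, $B=TN$ is the upper triangular subgroup, and $I\subset K$ is the corresponding Iwahori subgroup. A subscript $0$ denotes intersection with $K$. Put $\delta=(n-1,\dots,1,0)$ and $R=\bZ_\ell[x_1^{\pm1},\dots,x_n^{\pm1}]$. Functions take values in $\bZ_\ell$. The group $G$ acts on them by left translation, and Hecke operators act through right translation.

We recall three facts about the Iwahori--Hecke algebra over $\bZ_\ell$; see \cite{HKP} and \cite[Section 5.5]{Mac}.
\begin{enumerate}
\item Every $[IgI]$ is invertible. The rule $x^\lambda=q^{-\langle\delta,\lambda\rangle}[I\varpi^\lambda I]$, for $\lambda_1\geq\dots\geq\lambda_n$, makes $R$ a subalgebra.
\item The subring $R^{S_n}$ is central, and it acts on $K$-invariant vectors through the Satake isomorphism $R^{S_n}\cong H_K$.
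\item (Macdonald's formula.) For $f\in R$ and $\phi\in C_c(G/K)$,
\begin{equation}\label{macdonald}
\sum_{w\in S_n}[IwI]\,f\phi=\sum_{w\in S_n}w\Bigl(f\prod_{i<j}\frac{qx_i-x_j}{x_i-x_j}\Bigr)\cdot\phi .
\end{equation}
\end{enumerate}
Our $x_i$ are the usual Satake variables multiplied by $q^{(1-n)/2}$, which does not affect genericity. The involution $KgK\mapsto Kg^{-1}K$ is given by $x_i\mapsto q^{1-n}x_i^{-1}$, so it multiplies $\Delta$ by a unit. Hence the choice between left and right Hecke actions does not matter below.

Let $\Pi=C_c^\infty(G/T_0N)$. We make it an $R$-module by letting $q^{\langle\delta,\lambda\rangle}x^\lambda$ act as right translation by $\varpi^\lambda$. Sending $\phi$ to the function $g\mapsto\sum_\lambda\phi(g\varpi^\lambda)q^{-\langle\delta,\lambda\rangle}x^{-\lambda}$ identifies $\Pi$ with the space of locally constant functions $\Phi\colon G\to R$ such that
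\begin{equation}\label{induced}
\Phi(gtu)=\prod_i(q^{n-i}x_i)^{\val(t_i)}\,\Phi(g)\qquad(t\in T,\ u\in N).
\end{equation}

\begin{lem}\label{summand}
As an $H_K[G]$-module, $C_c(G/K)[\Delta^{-1}]$ is a direct summand of $\Pi[\Delta^{-1}]$.
\end{lem}

\begin{proof}
We first recall Jacquet's argument that $C_c(G/I)\cong\Pi$ as $R[G]$-modules. For $\phi\in C_c^\infty(G/T_0N_0)$ and dominant $t=\varpi^\lambda$, put
\[
\bar\phi(g)=\sum_{u\in N/N_0}\phi(gu),\qquad
U_t\phi(g)=\sum_{u\in N_0/tN_0t^{-1}}\phi(gut).
\]
The map $\phi\mapsto\bar\phi$ is onto $\Pi$, and it carries $U_t$ to right translation by $t$. On $C_c(G/I)$ the operator $U_t$ is $[ItI]$, so $C_c(G/I)\to\Pi$ is $R$-linear. Now take $t$ strictly dominant. If $\bar\phi=0$, then $U_t^m\phi=0$ for large $m$, because the groups $t^{-m}N_0t^m$ exhaust $N$. For any $\phi$, the function $U_t^m\phi$ is $I$-invariant for large $m$, by the Iwahori factorization. Since $U_t$ is invertible on $C_c(G/I)$, the map $C_c(G/I)\to\Pi$ is bijective.

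Let $f=x^\delta\prod_{i<j}(qx_j-x_i)$, and consider the $H_K[G]$-linear maps
\[
C_c(G/K)\xrightarrow{\ f\ }C_c(G/I)\xrightarrow{\ \sum_w[IwI]\ }C_c(G/K).
\]
By \eqref{macdonald}, their composite is $\Delta\sum_w w\bigl(x^\delta/\prod_{i<j}(x_i-x_j)\bigr)$. This equals $\Delta$ by the Vandermonde identity.
\end{proof}

\section{Two lemmas on Banach--Colmez spaces}\label{discs}
All diamonds are over $\Spd C$, and Tate twists are trivialized. Let $A$ be a commutative $\bF_\ell$-algebra. We use base change, excision and the projection formula for $Rf_!$ \cite[Section 22]{Sch17}.

Let $X_S$ be the Fargues--Fontaine curve for $F$ over $S$. The untilt over $C$ defines a divisor $\infty$, and we identify $\cO(1)$ with $\cO(\infty)$. Write $\BC(\cE)$ for the v-sheaf of global sections of a bundle $\cE$. We need the following facts \cite[II.2.2, II.2.5, II.2.14, II.2.19, II.2.20]{FS}.
\begin{enumerate}
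\item Over a geometric point, every bundle is a sum of stable bundles $\cO(\lambda)$, and $H^1(\cO(\lambda))=0$ for $\lambda\geq0$. For affinoid perfectoid $S$, one has $H^1(X_S,\cO(1))=0$.
\item The Harder--Narasimhan polygon is upper semicontinuous. Where it is constant, the Harder--Narasimhan filtration exists in families, and the bundle is pro-\'etale locally on $S$ a sum of $\cO(\lambda)$'s. Bundles that are everywhere semistable of slope $0$ are equivalent to $F$-local systems.
\item $\BC(\cO(1))$ is the universal cover of the Lubin--Tate group. Thus it is the perfection $D$ of the open unit disc over $C^\flat$. The group $\cO_F^\times$ acts through automorphisms of the disc, $\zeta\in\mu_{q-1}$ acts by $z\mapsto\zeta z$, and $\varpi$ acts by $z\mapsto z^q$.
\end{enumerate}
Recall that $R\Gamma_c(D,A)=A[-2]$, and that a finite self-map of the disc acts on it by its degree. By excision, $D^*=D\setminus\{0\}$ has $H^1_c=H^2_c=A$ and no other compactly supported cohomology. Pullback by $z\mapsto z^m$ acts on these two groups by $1$ and by $m$.

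Let $\cL$ be a line bundle of degree $k$ on $X_S$. Its \emph{frames} $e\colon\cO(k)\cong\cL$ form an $\underline{F^\times}$-torsor over $S$. For $a\in A^\times$, let $\langle a,\cL\rangle$ be the rank one local system on $S$ of $A$-valued functions $\phi$ on frames with
\[
\phi(\gamma e)=a^{\val(\gamma)}\phi(e)\qquad(\gamma\in F^\times).
\]
This symbol is multiplicative in $a$ and in $\cL$, and $\langle a,\cL(\infty)\rangle=\langle a,\cL\rangle$.

\begin{lem}\label{split}
Let $\cN$ be a line bundle of degree $1$ on $X_S$, and let $g\colon S'\to S$ be a torsor under $\BC(\cN)$. Then $Rg_!A\cong\langle q,\cN\rangle[-2]$.
\end{lem}

\begin{proof}
Locally for the v-topology, a frame $e$ of $\cN$ and a section of $g$ give an isomorphism $D\times S\cong S'$. So $Rg_!A$ lies in degree $2$, and pullback gives an isomorphism $\iota_e\colon R^2g_!A\cong H^2_c(D,A)=A$. It is independent of the section, since the translations of $D$ form a connected family and so act trivially on $H^2_c$. Multiplication by $\gamma\in F^\times$ acts on $H^2_c(D,A)$ by $q^{\val(\gamma)}$. Hence $\iota_{\gamma e}=q^{\val(\gamma)}\iota_e$, as required.
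\end{proof}

\begin{lem}\label{stable}
Let $\cW$ be a bundle on $X_S$ that is isomorphic to $\cO(1/2)$ at all geometric points. Let $g\colon S'\to S$ parametrize line subbundles $\cL\subset\cW$ of degree $0$. If $c$, $c-1$ and $c-q^2$ are units of $A$, then $Rg_!\langle c,\cL\rangle=0$.
\end{lem}

\begin{proof}
By base change we may assume that $\cW=\cO(1/2)$, and then that $S=\Spd C$. Over a geometric point, a nonzero section of $\cO(1/2)$ vanishes nowhere, by stability. Moreover, $\cO(1/2)$ is the direct image of $\cO(1)$ from the curve for the unramified quadratic extension of $F$. Fact (3) for that field gives
\[
S'=(\BC(\cO(1/2))\setminus\{0\})/\underline{F^\times}=D^*/\underline{F^\times},
\]
where $\varpi$ now acts by $z\mapsto z^{q^2}$. Let $\sigma\colon D^*/\underline{\cO_F^\times}\to S'$ be the natural $\varpi^{\bZ}$-torsor. There is an exact sequence
\[
0\to\sigma_!A\xrightarrow{\ \varpi^*-c\ }\sigma_!A\to\langle c,\cL\rangle\to0,
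\]
in which the surjection sends $\phi$ to $e\mapsto\sum_mc^{-m}\phi(\varpi^me)$. So we must show that $\varpi^*-c$ is invertible on $H^*_c(D^*/\underline{\cO_F^\times},A)$.

By averaging over the pro-$p$ group $1+\varpi\cO_F$, this cohomology is a $\varpi$-equivariant direct summand of $H^*_c(D^*/\mu_{q-1},A)$. The quotient $D^*/\mu_{q-1}$ is again a punctured disc, with coordinate $y=z^{q-1}$, and $\varpi$ acts by $y\mapsto y^{q^2}$. There $\varpi^*-c$ is $1-c$ on $H^1_c$ and $q^2-c$ on $H^2_c$.
\end{proof}

\section{Flags on the Fargues--Fontaine curve}
Let $\cE$ be a bundle of rank $n$ on $X_{C^\flat}$. For $\nu\in\{0,1\}^n$, let $Z_\nu$ parametrize the flags of subbundles
\[
0=\cE_0\subset\cE_1\subset\dots\subset\cE_n=\cE
\]
for which $\gr_i=\cE_i/\cE_{i-1}$ is a line bundle of degree $\nu_i$. Pl\"ucker coordinates make $Z_\nu$ locally closed in a product of projectivized Banach--Colmez spaces \cite[II.2.16]{FS}. So it is a partially proper locally spatial diamond of finite $\operatorname{dim.trg}$. The same holds for spaces of partial flags.

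For $x\in(A^\times)^n$, any family of full flags defines a local system
\[
\bL_x=\bigotimes_{i=1}^n\langle q^{n-i}x_i,\gr_i\rangle
\]
on its base.

\begin{prop}\label{flags}
Suppose that $\cE$ is not a direct sum of line bundles, and that $qx_i-x_j\in A^\times$ for all $i\neq j$. Then $R\Gamma_c(Z_\nu,\bL_x)=0$ for all $\nu\in\{0,1\}^n$.
\end{prop}

\begin{proof}
We use induction on the number of pairs $i<j$ with $\nu_i<\nu_j$, for all $x$ at once. If there is no such pair, then $\nu=(1,\dots,1,0,\dots,0)$. A flag with these degrees over a geometric point splits, because $H^1(\cO)=H^1(\cO(1))=0$. Since $\cE$ has a non-integral slope, $Z_\nu$ is empty.

Otherwise, choose $i$ with $(\nu_i,\nu_{i+1})=(0,1)$. Define $\nu'$ and $x'$ by exchanging the entries $i$ and $i+1$. It suffices to prove that
\begin{equation}\label{exchange}
R\Gamma_c(Z_\nu,\bL_x)\cong R\Gamma_c(Z_{\nu'},\bL_{x'})[-2].
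\end{equation}
At a geometric point, $\cW=\cE_{i+1}/\cE_{i-1}$ is an extension of $\cO(1)$ by $\cO$. Its line subbundles have degree at most $1$, so it is $\cO(1/2)$ or $\cO\oplus\cO(1)$. Let $Z^{\mathrm{st}}\subset Z_\nu$ be the open locus where it is $\cO(1/2)$, and let $Z^{\mathrm{sp}}$ be the closed complement.

On $Z^{\mathrm{st}}$, forgetting $\cE_i$ is a map of the kind considered in Lemma \ref{stable}. Since $\gr_{i+1}=\det\cW\otimes\gr_i^{-1}$, the sheaf $\bL_x$ is the tensor product of $\langle c,\gr_i\rangle$, for $c=qx_i/x_{i+1}$, with a local system from the base. Both
\[
c-1=(qx_i-x_{i+1})/x_{i+1}\quad\text{and}\quad c-q^2=q(x_i-qx_{i+1})/x_{i+1}
\]
are units. Hence $R\Gamma_c(Z^{\mathrm{st}},\bL_x)=0$.

On $Z^{\mathrm{sp}}$, the Harder--Narasimhan filtration of $\cW$ is an exact sequence
\[
0\to\gr'_i\to\cW\to\gr'_{i+1}\to0
\]
with outer terms of degrees $1$ and $0$. Replacing $\cE_i$ by the preimage of $\gr'_i$ defines a map $g\colon Z^{\mathrm{sp}}\to Z_{\nu'}$. The composite $\gr'_i\to\cW\to\gr_{i+1}$ is nonzero at each geometric point, as $\operatorname{Hom}(\cO(1),\cO)=0$. Its source and target have the same degree, so it is an isomorphism. Therefore $\gr_i$ splits the sequence. Conversely, every splitting gives a point of $Z^{\mathrm{sp}}$, and splittings exist locally because $H^1(\cO(1))=0$.

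Thus $g$ is a torsor under $\BC(\gr'_i\otimes(\gr'_{i+1})^{-1})$, and on it we have $\gr_{i+1}\cong\gr'_i$ and $\gr_i\cong\gr'_{i+1}$. By Lemma \ref{split} and the projection formula, $Rg_!\bL_x[2]$ has the same factors as $\bL_x$ away from $i$ and $i+1$, and its remaining two factors are
\[
\langle q\cdot q^{n-i-1}x_{i+1},\gr'_i\rangle\otimes\langle q^{-1}\cdot q^{n-i}x_i,\gr'_{i+1}\rangle .
\]
So $Rg_!\bL_x\cong\bL_{x'}[-2]$, and excision gives \eqref{exchange}.
\end{proof}

\section{Proof of Theorem \ref{local}}
Let $\cM_\infty$ be the local Shimura variety at infinite level. It is a $\underline{G(F)}$-torsor over the admissible locus $\cP$, and $\cM_K=\cM_\infty/\underline K$ \cite[Lectures 23, 24]{SW}. A smooth $\bF_\ell$-representation $\pi$ of $G(F)$ therefore defines an \'etale sheaf $\cF_\pi$ on $\cP$. Pushing forward along the \'etale map $\cM_K\to\cP$ gives an $H_K$-equivariant identification
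\begin{equation}\label{period}
R\Gamma_c(\cM_K,\bF_\ell)=R\Gamma_c(\cP,\cF_{C_c(G(F)/K,\bF_\ell)}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{key}]
Both $\cM_K$ and $J_b$ decompose according to the factors of $G$. By the K\"unneth formula, we may assume that $G=\GL_n$. Since $\mu$ is minuscule, there is a twist $\cE=\cE_b(k\infty)$ of the bundle attached to $b$ such that $\cP$ parametrizes the modifications
\[
\cE(-\infty)\subset\cV\subset\cE
\]
with $\cE/\cV$ locally free on $\infty$ and $\cV$ everywhere semistable of slope $0$. The torsor $\cM_\infty$ parametrizes trivializations of $\cV$. The group $J_b$ is a product of general linear groups over division algebras whose invariants are, up to sign, the slopes of $\cE$ modulo $\bZ$. So the hypothesis says that $\cE$ is not a sum of line bundles.

Take $A=(R/\ell)[\Delta^{-1}]$, with its tautological tuple $x$. The space $Y=\cM_\infty/\underline{B(F)}$ parametrizes $\cV$ together with a full flag $\cV_\bullet$ whose graded pieces have degree $0$. The map $Y\to\cP$ is proper, with profinite fibres $G(F)/B(F)$. By \eqref{induced} and proper base change, the derived direct image of $\bL_x$ is $\cF_{\Pi\otimes_RA}$. By Lemma \ref{summand} and \eqref{period}, $H^i_c(\cM_K,\bF_\ell)[\Delta^{-1}]$ is then a direct summand of $H^i_c(Y,\bL_x)$.

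Say that a subspace $W$ of a vector space with a full flag $V_\bullet$ has \emph{type} $\nu\in\{0,1\}^n$ if $\dim(W\cap V_i)=\nu_1+\dots+\nu_i$ for all $i$. The subspaces of a given type form a Schubert cell. Let $Y_\nu\subset Y$ be the locus where $W=\ker(\cV|_\infty\to\cE|_\infty)$ has type $\nu$. These loci form a finite stratification, so it suffices to show that $R\Gamma_c(Y_\nu,\bL_x)=0$.

Consider a point of $Y_\nu$ with values in a perfectoid space, and let $\xi$ be a local equation of $\infty$. Perfectoid spaces are reduced, so $W$ defines a section of the Schubert cell. Locally, the completion of $\cV$ along $\infty$ therefore has a basis $e_1,\dots,e_n$ adapted to $\cV_\bullet$ such that $W$ is spanned by the $e_i$ with $\nu_i=1$. The completion of $\cE$ then has the basis $\xi^{-\nu_i}e_i$. It follows that the sheaves $\cE_i=\cE\cap\cV_i(\infty)$ form a flag of subbundles with
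\begin{equation}\label{graded}
\cE_i/\cE_{i-1}=(\cV_i/\cV_{i-1})(\nu_i\infty),
\end{equation}
and that $\cV/\cE(-\infty)\subset\cE|_\infty$ has type $(1-\nu_i)_i$. Conversely, start with a flag $\cE_\bullet\in Z_\nu$ and a subbundle of $\cE|_\infty$ of that type. Let $\cV$ be its preimage in $\cE$, and put $\cV_i=\cV\cap\cE_i$. The same computation gives \eqref{graded} and shows that $W$ has type $\nu$. In particular, $\cV$ is an iterated extension of line bundles of degree $0$, so it is semistable of slope $0$.

These constructions are mutually inverse. Hence $h\colon Y_\nu\to Z_\nu$ is the pullback of the family of Schubert cells of type $(1-\nu_i)_i$ over the flag variety of the $C$-vector space $\cE|_\infty$. That family is a Zariski locally trivial fibration in affine spaces, say of dimension $m$, so its trace map gives $Rh_!A\cong A[-2m]$. By \eqref{graded}, we have $h^*\bL_x=\bL_x$. Therefore
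\[
R\Gamma_c(Y_\nu,\bL_x)\cong R\Gamma_c(Z_\nu,\bL_x)[-2m],
\]
which is zero by Proposition \ref{flags}.
\end{proof}

To reach $\bZ_\ell$-coefficients we need the following finiteness theorem, which holds for every local Shimura datum. Call a complex of smooth representations over a ring $\Lambda$ \emph{admissible} if its invariants under each open pro-$p$ subgroup form a perfect complex of $\Lambda$-modules.

\begin{thm}[{\cite[VII.7.9, IX.2.2, IX.3]{FS}}]\label{finite}
For $\bZ_\ell[\sqrt q]$-algebras $\Lambda$, the $\Lambda$-linear functors
\[
i^{b*}T_\mu i^1_!\colon D(G(F),\Lambda)\to D(J_b(F),\Lambda)
\]
commute with colimits and with restriction of scalars, and they preserve admissibility. The value on $C_c(G(F)/K,\bZ_\ell[\sqrt q])$ is $R\Gamma_c(\cM_K,\bZ_\ell[\sqrt q])$, with its Hecke action, up to shift and twist.
\end{thm}

\begin{proof}[Proof of Theorem \ref{local}]
The ring $\Lambda=(H_K)_\fm\otimes_{\bZ_\ell}\bZ_\ell[\sqrt q]$ is finite free over $(H_K)_\fm$. It is noetherian, $\ell$ lies in its Jacobson radical, and $\Delta$ is a unit in it. We must show that
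\[
M=H^i_c(\cM_K,\bZ_\ell)\otimes_{H_K}\Lambda
\]
is zero. By Proposition \ref{key} and the Bockstein sequence, multiplication by $\ell$ is bijective on $M$.

Let $\Pi$ and $R$ now denote the tensor products, over the factors of $G$, of the objects of Section \ref{hecke}. For an open subgroup $K'\subset K$, the Iwasawa decomposition shows that $\Pi^{K'}$ is the free $R$-module on the finite set $K'\backslash K/B_0$. Also $R$ is finite free over $H_K$, and every compact subgroup of $G(F)$ is conjugate into $K$. So $\Pi\otimes_{H_K}\Lambda$ is admissible. By Lemma \ref{summand}, so is $C_c(G(F)/K)\otimes_{H_K}\Lambda$.

By Theorem \ref{finite}, $M$ is a smooth representation of $J_b(F)$, and $M^J$ is a finitely generated $\Lambda$-module for every open pro-$p$ subgroup $J$. Multiplication by $\ell$ is bijective on $M^J$, so $M^J=0$ by Nakayama's lemma. Hence $M=0$.
\end{proof}

\section{Proof of Theorem \ref{global}}
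Let $\cS_K$ be the adic space over $C$ attached to $S_K$. Let $\pi_{HT}\colon\cS_{K^p}\to\Fl$ be the Hodge--Tate period map at infinite level at $p$. We use three geometric results.
\begin{enumerate}
\item There is an $\ell$-cohomologically smooth Artin v-stack $\Igs$, with a map to $\Bun_G$, such that $\cS_{K^p}\cong\Igs\times_{\Bun_G}\Fl$, compatibly with $\pi_{HT}$ and the action of $G(\bQ_p)$ \cite[Theorem D]{Kim}, \cite[Section 1.2]{DHKZ}.
\item Let $\cA^*$ be the minimal compactification of a moduli space $\cA$ of principally polarized abelian varieties with level prime to $p$. For small rational $\epsilon\geq0$, let $\cA^*(\epsilon)$ be the affinoid where the Hasse invariant has absolute value at least $|p|^\epsilon$. A point of $\cA$ has $\bQ_p$-rational Hodge--Tate period if and only if it lies in the closure $\bigcap_{\epsilon>0}\cA^*(\epsilon)$ of $\cA^*(0)$ \cite[Lemma III.3.6]{Sch15}.
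\item A Zariski-constructible $\bF_\ell$-sheaf on an affinoid of dimension at most $d$ over a $p$-adic field has no geometric cohomology in degrees greater than $d$ \cite[Theorem 1.3]{Han}.
\end{enumerate}
For $Rf_!$ along maps of stacks, see \cite{HM}.

It is enough to show that $\Delta$ is nilpotent on $H^i_c(S_K,\bF_\ell)$ for $i>d$, and on $H^i(S_K,\bF_\ell)$ for $i<d$. These two claims are equivalent by Poincar\'e duality, since the involution of $H_{K_p}$ multiplies $\Delta$ by a unit. The second claim descends from a normal open subgroup of $K^p$, by the Hochschild--Serre spectral sequence. So we may shrink $K^p$, and we prove the first claim.

Let $Z\subset\cS_K$ be the closed locus where the period lies in $\Fl(\bQ_p)$, and let $U$ be its complement. On each factor $\GL_n$, a period is a modification $\cO^n\subset\cE$ determined by a subspace $W$, of dimension $r$ say. The slopes of $\cE$ lie in $[0,1]$, so they are all integral if and only if $\cE\cong\cO(1)^r\oplus\cO^{n-r}$. This holds if $W$ is rational. Conversely, if it holds, then $W$ is the kernel of the constant map $\cO^n\to\cO^{n-r}$, so it is rational. Thus $U$ is the preimage of the open substack $\Igs'\subset\Igs\times\Spd C$ where $J_b$ is not quasi-split.

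Let $f\colon U\to\Igs'$ be the projection. It factors through $[\cS_{K^p}/\underline{G(\bQ_p)}]$, so $H_{K_p}$ acts on $Rf_!\bF_\ell$ as in \eqref{period}. By (1), the geometric fibres of $f$ are base changes of local Shimura varieties of level $K_p$ for which $J_b$ is not quasi-split. By Proposition \ref{key}, every stalk of $(Rf_!\bF_\ell)[\Delta^{-1}]$ is zero. Hence
\begin{equation}\label{nonordinary}
R\Gamma_c(U,\bF_\ell)[\Delta^{-1}]=R\Gamma_c\bigl(\Igs',(Rf_!\bF_\ell)[\Delta^{-1}]\bigr)=0.
\end{equation}

By Zarhin's trick, for small $K^p$ there is a Hodge embedding that induces a finite map $\phi\colon S_K\to\cA$, with $\cA$ as in (2). Let $j\colon\cA\to\cA^*$ be the inclusion. The constructible sheaf $\cG=j_!\phi_*\bF_\ell$ is supported on a closed subvariety of dimension $d$. The period maps are compatible with the Hodge embedding, so (2) gives $Z=\phi^{-1}(\bigcap_{\epsilon>0}\cA^*(\epsilon))$. Since $\cA^*$ is proper, we obtain
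\[
H^i_c(Z,\bF_\ell)=H^i\Bigl(\bigcap_{\epsilon>0}\cA^*(\epsilon),\cG\Bigr)=\varinjlim_{\epsilon\to0}H^i(\cA^*(\epsilon),\cG).
\]
By (3), this is zero for $i>d$. In these degrees the Hecke-equivariant map $H^i_c(U,\bF_\ell)\to H^i_c(\cS_K,\bF_\ell)=H^i_c(S_K,\bF_\ell)$ is therefore surjective. Its target is finite-dimensional, so $\Delta$ is nilpotent on it by \eqref{nonordinary}. \qed

\begin{thebibliography}{AHTW26}

\bibitem[AHTW26]{AHTW} L.~A'Campo, B.~Hevesi, J.~A.~Thorne and D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem[Boy19]{Boy} P.~Boyer, \emph{Sur la torsion dans la cohomologie des vari\'et\'es de Shimura de Kottwitz--Harris--Taylor}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem[BG02]{BG} A.~Braverman and D.~Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. \textbf{150} (2002).

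\bibitem[CS17]{CS17} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[CS24]{CS24} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of non-compact unitary Shimura varieties}, Ann. of Math. \textbf{199} (2024).

\bibitem[DHKZ26]{DHKZ} P.~Daniels, P.~van Hoften, D.~Kim and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[FS21]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[HKP10]{HKP} T.~Haines, R.~Kottwitz and A.~Prasad, \emph{Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. \textbf{25} (2010).

\bibitem[Ham22]{Ham} L.~Hamann, \emph{Geometric Eisenstein series, intertwining operators, and Shin's averaging formula}, with an appendix by A.~Bertoloni Meli, arXiv:2209.08175.

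\bibitem[HI24]{HI} L.~Hamann and N.~Imai, \emph{Dualizing complexes on the moduli of parabolic bundles}, arXiv:2401.06342.

\bibitem[HL23]{HL} L.~Hamann and S.~Y.~Lee, \emph{Torsion vanishing for some Shimura varieties}, arXiv:2309.08705.

\bibitem[Han20]{Han} D.~Hansen, \emph{Vanishing and comparison theorems in rigid analytic geometry}, Compos. Math. \textbf{156} (2020).

\bibitem[HKW22]{HKW} D.~Hansen, T.~Kaletha and J.~Weinstein, \emph{On the Kottwitz conjecture for local shtuka spaces}, Forum Math. Pi \textbf{10} (2022).

\bibitem[HM24]{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem[Kim25]{Kim} D.~Kim, \emph{Uniqueness and functoriality of Igusa stacks}, arXiv:2504.15542.

\bibitem[Kos21]{Kos} T.~Koshikawa, \emph{On the generic part of the cohomology of local and global Shimura varieties}, arXiv:2106.10602.

\bibitem[Mac03]{Mac} I.~G.~Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. \textbf{157}, 2003.

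\bibitem[Mil25]{Mil} J.~Miles, \emph{Gluing sheaves along Harder--Narasimhan strata of $\mathrm{Bun}_G$}, arXiv:2511.11327.

\bibitem[Sch15]{Sch15} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015); numbering as in arXiv:1306.2070.

\bibitem[Sch17]{Sch17} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SW20]{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies \textbf{207}, 2020.

\bibitem[YZ25]{YZ} X.~Yang and X.~Zhu, \emph{On the generic part of the cohomology of Shimura varieties of abelian type}, arXiv:2505.04329.

\end{thebibliography}

\end{document}
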